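# The Topological $G_2$ Sigma Model at Finite Volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Yukawa couplings of the topological $G_2$ sigma model are third derivatives of a prepotential at finite volume, with all $\alpha'$ and instanton corrections included. The flat coordinates are the periods of a Ramond ground state with respect to a flat symplectic connection, which we construct in the conformal field theory. The prepotential also fixes the Zamolodchikov metric, and at large volume it reduces to Hitchin's functional. We further show that the proposed identification of the physical states holds only in the Ramond sector. In the Neveu–Schwarz sector the BRST cohomology grows at the full Cardy rate. This obstructs the proposed extension to higher genus, and we find that the standard genus one integrand is not modular invariant.

## 1. Introduction

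Much of the power of topological strings on Calabi–Yau threefolds comes from special geometry. The Ramond ground states form a flat symplectic bundle over moduli space, and the Yukawa couplings derive from one function of the periods [4, 5, 6]. These are exact statements about the conformal field theory, which is why they can be applied far from large volume.

De Boer, Naqvi and Shomer proposed a seven-dimensional analogue for manifolds of $G_2$ holonomy [1]. They took a conformal block of the supercurrent as BRST operator and identified the physical states with chiral primaries. They computed the Yukawa couplings at large volume, and found on $T^7$ that these are third derivatives of Hitchin's functional [7]. Flat coordinates for a general target were left open, as was the twisted stress tensor needed at higher genus.

We address both questions, under the assumptions listed in section 2.

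**(A)** The moduli space of $G_2$ superconformal theories has an exact real special geometry. In flat coordinates the Yukawa couplings are $-\partial_i\partial_j\partial_k\mathcal F$. The prepotential $\mathcal F$ also determines the Zamolodchikov metric, whose curvature is quadratic in the Yukawa couplings. No expansion in $\alpha'$ is made.

**(B)** In every compact theory the Neveu–Schwarz cohomology of the BRST operator of [1] is infinite dimensional. No antighost on that space gives a twisted Hamiltonian with finite multiplicities. The Ramond sector has the expected cohomology, but its genus one integrand is not modular invariant.

The plan is as follows. Section 2 fixes the setting, and section 3 treats the BRST cohomology. In section 4 we define the twisted correlators. Sections 5 and 6 derive (A), and section 7 completes (B).

The closest earlier work is the longer paper [2]. It extends the relation with Hitchin's functional to general $G_2$ manifolds with $B$-field, at large volume. It also states that the BRST cohomology consists precisely of the chiral primaries, which (B) corrects. The Yukawa coupling and curvature of the classical moduli space are studied in [8], and the one-loop amplitude in [9, 10]. Our method is modelled on the $tt^*$ equations [4], as derived for $(2,2)$ theories in [12, 13]. The difference is that we have only $(1,1)$ supersymmetry and no R-symmetry current. The quantum mechanical prototype of our flat connection is the invariance of cohomology under conjugation of the differential [14].

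## 2. $G_2$ sigma models

We consider $(1,1)$ theories with $c=\bar c=\frac{21}{2}$ that contain the $G_2$ algebra of [3] in both chiralities. This algebra contains the stress tensor $T$, the supercurrent $G$, and a tri-critical Ising model with stress tensor $T_I$ and supercurrent $\Phi$. We write $T=T_I+T_r$ and label weights as $(h_I,h_r)$.

The NS modules of the tri-critical model are $L(h_n)$, with $h_n=0,\frac1{10},\frac35,\frac32$ for $n=1,2,3,4$. The Ramond modules are $R_0=L(\frac7{16})$ and $R_1=L(\frac3{80})$. Put $\alpha(n)=0$ for $n=1,4$ and $\alpha(n)=1$ for $n=2,3$. The NSNS and RR spaces decompose as

$$
\mathcal H_{NS}=\bigoplus_{n,\bar n}L(h_n)\otimes\bar L(h_{\bar n})\otimes M_{\alpha(n)\alpha(\bar n)},\qquad
\mathcal H_{R}=\mathbb C^2\otimes\bigoplus_{\alpha,\bar\alpha}R_\alpha\otimes\bar R_{\bar\alpha}\otimes M_{\alpha\bar\alpha}. \tag{1}
$$

The multiplicity spaces depend only on $\alpha$ because $\Phi$ pairs $n$ with $5-n$. They are the same in both sectors because the spin field of weight $\frac7{16}$ lies entirely in the tri-critical model [1, 3]. The factor $\mathbb C^2$ carries the Clifford algebra of $\Phi_0$ and $\bar\Phi_0$.

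We use two further facts from [1, 3].

- The supercurrent belongs to the family $h_I=\frac1{10}$, so it changes $n$ by $\pm1$.
- The moduli correspond to fields $Y_i$, $i=1,\dots,b$, of weights $(\frac1{10},\frac25)$ in both chiralities, and $G_{-1/2}Y_i$ has $h_I=0$. The same holds for the right-movers. For a geometric target $b=b_2+b_3$.

The marginal operators are

$$
O_i=2i\,G_{-1/2}\bar G_{-1/2}Y_i , \tag{2}
$$

and they commute with both tri-critical algebras. We take $Y_i$ and $O_i$ Hermitian.

Our assumptions are the following.

1. The theory is unitary, with discrete spectrum and a unique vacuum. Its torus amplitudes, including those with insertions of $T_I$ and $\bar T_I$, are modular covariant.
2. There are no fields of weight $(1,0)$ or $(0,1)$. This is the conformal field theory version of having holonomy exactly $G_2$.
3. The theory lies in a smooth family of such theories, whose tangent space is spanned by the $O_i$.

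Result (A) uses all three, together with the standard conformal perturbation theory recalled in section 5. The obstructions in (B) use only the first.

### 2.1 High temperature limit

Set $q=\bar q=e^{-s}$. Let $\chi_h$ be the tri-critical characters and $m_{\alpha\bar\alpha}$ the characters of $M_{\alpha\bar\alpha}$, each including its Casimir energy. Under $s\to4\pi^2/s$ the pair $(\chi_0+\chi_{3/2},\ \chi_{1/10}+\chi_{3/5})$ transforms by

$$
S=\frac1{\sqrt{1+\gamma^2}}\begin{pmatrix}1&\gamma\\ \gamma&-1\end{pmatrix},\qquad \gamma=\frac{1+\sqrt5}{2}.
$$

Insertions of $T_I$ and $\bar T_I$ distinguish the tri-critical modules. By assumption 1, $m_{\alpha\bar\alpha}$ therefore transforms by $S$ on each index. As $s\to0$ the vacuum of the dual channel dominates, so that

$$
\frac{\chi_{h_n}}{\chi_0}\to\gamma^{\alpha(n)},\qquad
\frac{\chi_{3/80}}{\chi_{7/16}}\to\gamma,\qquad
\frac{m_{\alpha\bar\alpha}}{m_{00}}\to\gamma^{\alpha+\bar\alpha}, \tag{3}
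$$

with exponentially small errors. The NSNS partition function behaves as $Z(s)\sim e^{7\pi^2/2s}$.

## 3. The BRST Operator

### 3.1 The Neveu–Schwarz sector

Write $G=G^\downarrow+G^\uparrow$, where $G^\downarrow$ raises $n$. The BRST operator of [1] is $Q=G^\downarrow_{-1/2}$, with adjoint $G^\uparrow_{1/2}$. The total operator $Q+\bar Q$ preserves the twisted dimension

$$
\Delta=L_0+\bar L_0-\tfrac{n-1}2-\tfrac{\bar n-1}2 .
$$

The chiral primaries have $\Delta=0$.

They are not the only classes. The state $v=G_{-3/2}|0\rangle$ has $n=2$ and $\Delta=1$, and it obeys

$$
G_{-1/2}v=2L_{-2}|0\rangle,\qquad G_{1/2}v=0 .
$$

Since $L_{-2}|0\rangle$ has $n=1$, the first equation gives $Qv=0$. The second gives $Q^\dagger v=0$, so $v$ is orthogonal to all exact states. Thus the supercurrent itself is a non-trivial class, as is the spinless state $G_{-3/2}\bar G_{-3/2}|0\rangle$. In an $\mathcal N=2$ theory the corresponding state is the BRST variation of the R-current, which is absent here.

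We claim that there are in fact exponentially many classes. Let $P(s)$ be the trace of $e^{-s(\Delta-7/8)}$ over the cohomology of $Q+\bar Q$. Then

$$
\lim_{s\to0}\,s\log P(s)=\frac{7\pi^2}{2}, \tag{4}
$$

which is the growth rate of the whole Hilbert space.

To prove this we compute the Euler characteristic. By (1),

$$
E(s)=\mathrm{Tr}\,(-1)^{n+\bar n}e^{-s(\Delta-7/8)}=\sum_{\alpha,\bar\alpha}A_\alpha A_{\bar\alpha}\,m_{\alpha\bar\alpha},
$$

where

$$
A_0=\chi_0-e^{3s/2}\chi_{3/2},\qquad A_1=e^{s}\chi_{3/5}-e^{s/2}\chi_{1/10}.
$$

From (3) we have $A_0\sim-\frac32 s\chi_0$ and $A_1\sim\frac12\gamma s\chi_0$. We also have $Z\sim4(1+\gamma^2)^2\chi_0^2m_{00}$. Hence

$$
\frac{E(s)}{Z(s)}\sim\frac{s^2}{16}\left(\frac{3-\gamma^2}{1+\gamma^2}\right)^2=\frac{s^2}{16}\left(1-\frac2{\sqrt5}\right)^2 . \tag{5}
$$

The coefficient does not vanish. Each eigenspace of $\Delta$ is a finite dimensional subcomplex, so $E\le P\le e^{3s}Z$, and (4) follows.

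The argument used only that the differential preserves $\Delta$ and reverses $(-1)^{n+\bar n}$. No modification of $Q+\bar Q$ with these two properties can have finite dimensional cohomology.

### 3.2 The Ramond sector

The chiral parities $\eta=(-1)^{n-1}$ and $\bar\eta=(-1)^{\bar n-1}$ respect the fusion rules and are symmetries of the theory. As for seven free fermions, they anticommute on $\mathcal H_R$. To see this, consider the two states with $h_I=\bar h_I=\frac7{16}$ and $h_r=\bar h_r=0$. On them $\eta$ anticommutes with $\Phi_0$ and commutes with $\bar\Phi_0$, so $\eta\propto\bar\Phi_0$. Likewise $\bar\eta\propto\Phi_0$. The operator $\eta\bar\eta\eta\bar\eta$ therefore equals $-1$ on these states. It commutes with all local fields, which generate $\mathcal H_R$ from them.

It follows that

$$
K=i\eta\bar\eta
$$

is a Hermitian involution that anticommutes with $\eta$ and commutes with the $Y_i$. Up to a sign it is the total fermion parity.

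We grade $\mathcal H_R$ using the left-movers alone:

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| module | $R_0$ | $R_1$ | $R_1$ | $R_0$ |
| $\eta$ | $+$ | $-$ | $+$ | $-$ |

The fusion rules are $\frac1{10}\times R_0=R_1$ and $\frac1{10}\times R_1=R_0+R_1$. Hence $G$ and $Y_i$ change $n$ by $\pm1$, while $K$ sends $n$ to $5-n$.

Let $Q_R=G_0^\downarrow$. Separating $G_0^2=L_0-\frac7{16}$ by degree gives

$$
Q_R^2=0,\qquad\{Q_R,Q_R^\dagger\}=L_0-\tfrac7{16}. \tag{6}
$$

By the usual Hodge argument, the cohomology of $Q_R$ on states with $L_0=\bar L_0$ is the space $\mathcal V$ of RR ground states.

These are easily listed from (1). They come from the vacuum of $M_{00}$ and from the $b$ states of weight $(\frac25,\frac25)$ in $M_{11}$. A ground state in $M_{10}$ or $M_{01}$ would give an NS field of weight $(\frac12,0)$ or $(0,\frac12)$, whose superpartner violates assumption 2. So $\mathcal V=\bigoplus_n\mathcal V_n$ has graded dimensions $(1,b,b,1)$, as expected in [1].

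## 4. Topological Twist

We work on the cylinder $w=\tau+i\sigma$, with Hamiltonian $H=G_0^2+\bar G_0^2$. Let $\Pi$ be the projector on $\mathcal V$. Choose a unit vector $e_0\in\mathcal V_1$ and define

$$
C_i=\Pi Y_i\Pi,\qquad e_i=C_ie_0,\qquad f_i=Ke_i,\qquad f_0=Ke_0 .
$$

The field $Y_i$ is a tri-critical primary times a vector $y_i\in M_{11}$, and $e_0$ is a tri-critical state times the vacuum of $M_{00}$. Therefore $e_i$ is a fixed non-zero tri-critical state times $y_i$. The $e_i$ form a basis of $\mathcal V_2$, and

$$
g_{ij}=\langle e_i|e_j\rangle
$$

is a universal positive multiple of the Zamolodchikov metric. We use this normalization of the metric throughout.

The twisted correlators of [1] are defined by inserting two spin fields. On the cylinder, the three-point function becomes

$$
C_{ijk}=\langle f_0|\,Y_i(w_1)Y_j(w_2)Y_k(w_3)\,|e_0\rangle . \tag{7}
$$

Since $n$ must increase from 1 to 4, only the blocks $Y^\downarrow$ contribute, as that prescription requires.

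We check that (7) is independent of the positions. The field $[G_0,Y_i]=G_{-1/2}Y_i$ has $h_I=0$ and so preserves $n$. Its component of degree two therefore vanishes, which says that $[Q_R,Y_i^\downarrow]=0$. By (6),

$$
\partial_wY_i^\downarrow=\{Q_R,[Q_R^\dagger,Y_i^\downarrow]\},
$$

and the holomorphic derivatives of (7) vanish.

For the antiholomorphic derivatives, regard the product of three $Y$'s as a matrix on $\mathcal V_1\oplus\mathcal V_4$. It anticommutes with $\eta$ and $\bar\eta$, so it equals $C_{ijk}K$. This description is symmetric between left and right, and the same argument applies with the chiralities exchanged.

Locality now makes $C_{ijk}$ totally symmetric. Separating the points widely gives $C_{ijk}=\langle e_0|KC_iC_jC_k|e_0\rangle$, and Hermiticity makes this real. Raising indices with $g$, we obtain

$$
\begin{aligned}
C_ie_0&=e_i, & C_ie_j&=g_{ij}e_0+C_{ij}{}^kf_k,\\
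C_if_0&=f_i, & C_if_j&=g_{ij}f_0+C_{ij}{}^ke_k .
\end{aligned}\tag{8}
$$

## 5. The Flat Connection

### 5.1 Conformal perturbation theory

Let $t^i$ be coordinates on moduli space. We normalize $O_i$ by $\partial_iH=\hat O_i$, where a hat denotes the average over $\sigma$. Conformal perturbation theory supplies a connection $D$ with the following standard properties [11, 12, 13].

- The covariant derivative of a correlator is given by inserting $-\frac1{2\pi}\int d\tau\,d\sigma\,O_i$. Small discs around the other fields are removed, and power divergences are dropped.
- $D$ is unitary. On the $O_i$ it is the Levi-Civita connection $\Gamma$ of the Zamolodchikov metric.
- On $\mathcal V$ it is the Berry connection, with curvature

$$
[D_i,D_j]=\lim_{\epsilon\to0}\ \Pi\,\hat O_i\,\frac{e^{-\epsilon H}(1-\Pi)}{H^2}\,\hat O_j\,\Pi-(i\leftrightarrow j). \tag{9}
$$

We first show that $D$ preserves the structure of section 4.

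A correlator of $O_i$ with holomorphic fields alone vanishes. Hence $D_i$ is a derivation of the holomorphic operator product, which we denote by $\delta$. Apply it to

$$
L_0T=2T,\qquad L_0^IT_I=2T_I,\qquad G_{-1/2}G=2T .
$$

Each left side is a product of two equal fields. The two terms in its variation differ by the derivative of a field of weight $(1,0)$, so they are equal by assumption 2. This gives

$$
L_0\,\delta T=\delta T,\qquad L_0^I\,\delta T_I=\delta T_I,\qquad G_{-1/2}\,\delta G=\delta T .
$$

The first equation forces $\delta T=0$, because $\delta T$ has weight two. The second forces $\delta T_I=0$, because 1 is not an eigenvalue of $L_0^I$ in the NS sector. Finally $G_{1/2}\delta G$ has weight $(1,0)$ and vanishes, so $3\,\delta G=\{G_{1/2},G_{-1/2}\}\delta G=0$. The field $\Phi$ is fixed up to sign by $T_I$.

Thus the generators are parallel. Since $O_i$ commutes with the tri-critical algebras and with $\eta,\bar\eta$, the connection acts only on the spaces $M_{\alpha\bar\alpha}$. It acts on them in the same way in both sectors.

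Next, $\langle O_iY_jY_k\rangle=0$, since this is the first order anomalous dimension of the $Y$'s. Consider any three-point function of members of the moduli multiplets that contains an odd number of $G_{-1/2}$'s and an odd number of $\bar G_{-1/2}$'s. The $(1,1)$ Ward identities make it proportional to $\langle O_iY_jY_k\rangle$, so it vanishes too.

Let $U,U'$ be members of these multiplets for which $\langle G\,U\,U'\rangle$ can be non-zero. The Ward identity for $G$ expresses $\langle O_i\,G\,U\,U'\rangle$ through three-point functions of exactly that type. So $\langle G\,U\,U'\rangle$ is covariantly constant, and the same holds with $\bar G$. Therefore $D$ commutes with the map (2), and $D_iY_j=\Gamma^k_{ij}Y_k$. By the factorization in section 4 we may choose the phase of $e_0$ so that

$$
D_ie_0=D_if_0=0,\qquad D_ie_j=\Gamma_{ij}^ke_k,\qquad D_if_j=\Gamma_{ij}^kf_k . \tag{10}
$$

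### 5.2 Flatness

We claim that

$$
D_iC_j=D_jC_i,\qquad [D_i,D_j]=-[C_i,C_j], \tag{11}
$$

so that the connection

$$
\nabla=D+C
$$

on $\mathcal V$ is flat.

Put $W=2iG_0\bar G_0$. On states with $L_0=\bar L_0$ we have $W^2=4G_0^2\bar G_0^2=H^2$. On the cylinder (2) reads $O_i=2i\{G_0,[\bar G_0,Y_i]\}$. Both supercharges annihilate $\mathcal V$, so

$$
O_i\Pi=WY_i\Pi,\qquad \Pi O_i=\Pi Y_iW,\qquad \Pi O_i\Pi=0 . \tag{12}
$$

For the first equation in (11), we start from

$$
D_iC_j=\Gamma_{ij}^kC_k-\frac1{2\pi}\int d\tau\,d\sigma\ \Pi\,O_i(w)Y_j(0)\,\Pi ,
$$

where products are time ordered. The integral converges at large $|\tau|$ because $\Pi O_i\Pi=0$. Using (12) and then translation invariance,

$$
\Pi\,O_i(w)Y_j(0)\,\Pi=\Pi\,Y_i(w)O_j(0)\,\Pi=\Pi\,O_j(-w)Y_i(0)\,\Pi .
$$

The region $|w|>\epsilon$ is invariant under $w\to-w$. The integral is therefore symmetric in $i,j$ for every cutoff, and so is its finite part.

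For the second equation, insert (12) in (9). The intermediate states are spinless, so $W^2$ cancels $H^{-2}$:

$$
[D_i,D_j]=\lim_{\epsilon\to0}\Pi\left(\hat Y_ie^{-\epsilon H}\hat Y_j-\hat Y_je^{-\epsilon H}\hat Y_i\right)\Pi-[C_i,C_j].
$$

It remains to show that the limit vanishes, that is, that there is no contact term.

Let $N(w)=\Pi Y_i(w)Y_j(0)\Pi$. By locality and translation invariance, exchanging $i$ and $j$ replaces $N(w)$ by $N(-w)$. The expression under the limit is thus

$$
\int_{-\pi}^{\pi}\frac{d\sigma}{2\pi}\,\big[N(w)-N(-w)\big]_{w=\epsilon+i\sigma}. \tag{13}
$$

A field of weights $(h,\bar h)$ in the product $Y_iY_j$ contributes to $N$ a term proportional to $w^{h-1}\bar w^{\bar h-1}$. It survives in (13) only if $h-\bar h$ is odd. In that case unitarity gives $h+\bar h\ge1$, with equality only for the currents excluded by assumption 2.

The spectrum is discrete, so the integrand is $O(|w|^{a-1})$ for some $a>0$. Dominated convergence allows us to set $\epsilon=0$. The integrand is then odd in $\sigma$, and (13) vanishes. This proves (11).

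## 6. The Exact Prepotential

### 6.1 Real special geometry

By (8) and (10), $\nabla$ preserves the real span of $e_0,e_i,f_i,f_0$. From now on $\mathcal V$ denotes this real bundle. Define

$$
\omega(x,y)=\langle x|\eta K|y\rangle .
$$

The non-zero pairings are $\omega(e_0,f_0)=1$ and $\omega(e_i,f_j)=-g_{ij}$, together with their antisymmetric partners. So $\omega$ is symplectic. It is $\nabla$-parallel, because $\eta K$ is $D$-parallel and anticommutes with the Hermitian matrices $C_i$.

Trivialize $\mathcal V$ locally using $\nabla$, and consider the period map

$$
\Omega(\lambda,t)=\lambda\,e_0(t),\qquad\lambda>0 .
$$

Its derivatives are $e_0$ and $\lambda e_i$. These vectors are independent and mutually $\omega$-orthogonal. Hence **the period map is an immersion onto a Lagrangian cone**, and the periods determine the theory locally. Equations (8) and (10) also give

$$
\omega(\Omega,\partial_i\Omega)=\omega(\Omega,\partial_i\partial_j\Omega)=0,\qquad
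\omega(\Omega,\partial_i\partial_j\partial_k\Omega)=\lambda^2C_{ijk}, \tag{14}
$$

where $\lambda$ may be any function of $t$.

We now proceed as in the Calabi–Yau case [6]. Choose a flat basis $u_A,v^A$, with $A=0,\dots,b$, whose only non-zero pairings are $\omega(u_A,v^B)=\delta_A^B$. Expand

$$
\Omega=X^Au_A+P_Av^A .
$$

For a generic basis the $X^A$ are local coordinates on the cone. The condition $\omega(\Omega,d\Omega)=0$ reads $X^AdP_A=P_AdX^A$. Therefore

$$
\mathcal F(X)=\tfrac12X^AP_A
$$

satisfies $P_A=\partial\mathcal F/\partial X^A$ and is homogeneous of degree two.

Fix $\lambda$ by $X^0=1$, and take $t^i=X^i$. **These are the flat coordinates.** The last equation in (14) becomes

$$
\lambda^2C_{ijk}=X^A\partial_i\partial_j\partial_kP_A=\partial_i\partial_j\partial_k(X^AP_A)-3\,\partial_i\partial_j\partial_k\mathcal F .
$$

Since $X^AP_A=2\mathcal F$, we arrive at our main formula:

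$$
\boxed{\ \langle Y_iY_jY_k\rangle\equiv\|\Omega\|^2\,C_{ijk}=-\frac{\partial^3\mathcal F}{\partial t^i\,\partial t^j\,\partial t^k}\ } \tag{15}
$$

The factor $\|\Omega\|^2=\lambda^2$ is the normalization of the two spin fields.

### 6.2 The metric and its curvature

Unlike the Calabi–Yau case, there is a preferred polarization. The operator $K$ is $\nabla$-parallel, and its eigenspaces $\mathcal V^\pm$ are Lagrangian. The vectors $e_0+f_0$ and $e_i+f_i$ form a basis of $\mathcal V^+$. The components $X^A$ of $\Omega^+=\frac12(1+K)\Omega$ are therefore coordinates near every point of the cone.

In this polarization, with $\Omega^-=\Omega-\Omega^+$, we find

$$
\mathcal F=\tfrac12\omega(\Omega^+,\Omega^-)=-\tfrac14\lambda^2,\qquad
\partial_A\partial_B\mathcal F\,dX^AdX^B=\tfrac12\left(\lambda^2g_{ij}dt^idt^j-d\lambda^2\right).
$$

Define $\mathcal I(X)=\|\Omega\|^2=-4\mathcal F$. Then

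$$
-\tfrac12\,\partial_A\partial_B\log\mathcal I\ dX^AdX^B=(d\log\lambda)^2+g_{ij}\,dt^idt^j . \tag{16}
$$

The Zamolodchikov metric, extended by a line that plays the role of the dilaton, is thus exactly Hessian. This is the form one expects from three-dimensional $\mathcal N=2$ supergravity with axionic shift symmetries.

Applying the second equation in (11) to $e_k$ gives the exact curvature:

$$
g\big(R(\partial_i,\partial_j)\partial_k,\partial_l\big)=g_{ik}g_{jl}-g_{jk}g_{il}+g^{mn}\left(C_{ikm}C_{jln}-C_{jkm}C_{iln}\right). \tag{17}
$$

### 6.3 Large volume

We now compare with [1], for a target $M$ with $B=0$. At large volume the ground states are harmonic forms [14]. We choose signs so that $K=(-1)^p$ on $p$-forms. Then $\eta$ is the Hodge star, up to signs depending on $p$.

For a metric deformation $h$, the fermion zero modes give

$$
C_h=\tfrac12\,\Pi\left(h\cdot-\tfrac12\mathrm{tr}\,h\right)\Pi ,
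$$

where $h\cdot$ acts on forms as a derivation. The overall sign can be changed by conjugating with $\eta$. The $L^2$ product of harmonic forms varies by $-2C_h$, and the harmonic representative of a fixed class varies by an exact form. So $\nabla$ is the Gauss–Manin connection, and the flat sections are the constant cohomology classes.

The state $\Omega$ is the bilinear of the parallel spinor. In terms of the three-form $\phi$,

$$
\Omega=(1+\eta)(1+\phi)=1+\phi\pm *\phi\pm\mathrm{vol}.
$$

Take the $u_A$ to span $H^0\oplus H^2\oplus H^3$, and the $v^A$ to span the complementary degrees. Then $X^0=1$, and the non-zero $t^i$ are the periods of $\phi$. Using $|\phi|^2=7$,

$$
\mathcal F=\tfrac12\,\omega\big(1+\phi,\ \eta(1+\phi)\big)=-\tfrac12\langle1+\phi|K|1+\phi\rangle=3\,\mathrm{Vol}(M)=\tfrac37\int_M\phi\wedge*\phi .
$$

So (15) reduces to the formula of [1, 2], up to normalization. In the preferred polarization, $\mathcal I$ reduces to the volume times the square of an overall scale. This is the functional of generalized $G_2$ geometry [15].

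### 6.4 Two examples

**A torus orbifold.** Consider the seven radii $r_a$ of $T^7/\mathbb Z_2^3$, with coordinates $\log r_a$. The state $e_0$ has equal weight on the sixteen monomials in $1,\phi,*\phi,\mathrm{vol}$. The matrix $C_a$ equals $+\frac12$ on a monomial containing $dx^a$, and $-\frac12$ otherwise.

Averaging over the monomials gives $g_{ab}=\frac14\delta_{ab}$. It also gives $C_{abc}=-\frac18$ when $\phi_{abc}\ne0$, and zero otherwise. For $a\neq b$, equation (17) yields

$$
g\big(R(\partial_a,\partial_b)\partial_b,\partial_a\big)=-\tfrac1{16}+4\cdot\tfrac1{64}=0 .
$$

This agrees with the flat metric on the radii of free bosons, and checks the relative coefficient in (17).

**An example with instantons.** Take $M=(\mathcal X\times S^1)/\mathbb Z_2$, where $\mathcal X$ is a Calabi–Yau threefold. The group acts by a free antiholomorphic involution and a reflection of the circle. We work in a region where the twisted sector has no ground states.

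Each modulus belongs to one factor. So $\nabla$ is induced by the $tt^*$ connection of $\mathcal X$ and the connection of the circle. If the circle has radius $r$ and unit ground states $a_0,a_1$, its flat sections are $r^{1/2}a_0$ and $r^{-1/2}a_1$.

The tri-critical algebras are built from the spectral flow fields, the R-currents and the circle fermions. The expression for $\Omega^+$ in terms of spectral flow states is therefore independent of the moduli, and can be read off at large volume:

$$
\Omega^+\propto\lambda\left(\mathrm{Re}\,\xi_A\otimes a_0+\mathrm{Re}\,\xi_B\otimes a_1\right).
$$

Here $\xi_A,\xi_B$ are the unit period vectors of the A- and B-models, with suitable phases. The flat components of $\Omega^+$ are thus proportional to $x=\lambda r^{-1/2}\mathrm{Re}\,\xi_A$ and $y=\lambda r^{1/2}\mathrm{Re}\,\xi_B$.

The Hesse potentials of the two models are defined by $\mathcal I_{A}(\mathrm{Re}\,\mu\xi_{A})=|\mu|^2$, and similarly for $B$. Hence $\mathcal I_A(x)=\lambda^2/r$ and $\mathcal I_B(y)=\lambda^2r$, so that

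$$
\mathcal I\propto\sqrt{\mathcal I_A(x)\,\mathcal I_B(y)} . \tag{18}
$$

The function $\mathcal I_A$ is determined by the full genus zero Gromov–Witten potential of $\mathcal X$. Equation (18) therefore gives the instanton corrections to Hitchin's functional for these manifolds.

## 7. Topological $G_2$ Strings

The extension to higher genus proposed in [1] requires an antighost whose BRST variation is a twisted stress tensor. In particular there must be a twisted Hamiltonian

$$
\tilde H=\{Q+\bar Q,\mathcal B\}
$$

for some operator $\mathcal B$ on the finite energy states of $\mathcal H_{NS}$. We claim that **no such $\tilde H$ has a discrete spectrum with finite multiplicities.** No locality assumption on $\mathcal B$ is needed.

Suppose that the space is the direct sum of the generalized eigenspaces of $\tilde H$. Each of them is a subcomplex, because $\tilde H$ commutes with $Q+\bar Q$. Being exact, $\tilde H$ acts as zero on cohomology. An eigenspace with non-zero eigenvalue, on which $\tilde H$ is invertible, therefore has no cohomology. By (4) the eigenspace with eigenvalue zero is infinite dimensional. In particular $e^{-s\tilde H}$ is never of trace class.

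One might try to avoid this by working only in the Ramond sector, where (6) holds. The genus one amplitude considered in [9, 10] is $\int d^2\tau\,Z_1/\tau_2$, where $\tau$ is now the modular parameter and

$$
Z_1=\mathrm{Tr}\,(-1)^{F_L+F_R}F_LF_R\ q^{L_0-7/16}\,\bar q^{\bar L_0-7/16},\qquad F_L=n-1,\quad F_R=\bar n-1 .
$$

The trace runs over the double complex $\bigoplus_{n,\bar n}R_{\alpha(n)}\otimes\bar R_{\alpha(\bar n)}\otimes M_{\alpha(n)\alpha(\bar n)}$, which consists of two copies of $\mathcal H_R$. Summing over $n$ and $\bar n$ at $q=\bar q=e^{-s}$ gives

$$
Z_1(s)=\sum_{\alpha,\bar\alpha}B_\alpha B_{\bar\alpha}\,m_{\alpha\bar\alpha},\qquad B_0=-3\chi_{7/16},\quad B_1=\chi_{3/80}.
$$

By (3), as $s\to0$,

$$
Z_1(s)\sim(3-\gamma^2)^2\,\chi_{7/16}^2\,m_{00}\sim\text{const}\cdot e^{7\pi^2/2s},
$$

with a non-zero constant. On the other hand $Z_1$ is bounded as $s\to\infty$. If it were covariant under $s\to4\pi^2/s$ with any weight, it could grow at most like a power as $s\to0$. Hence **the genus one integrand is not modular invariant in any compact $G_2$ theory.**

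The same factor $3-\gamma^2$ appears here and in (5). The determinant formulas of [9, 10] are evaluated on the large volume complex of differential forms and are not affected. What fails is their interpretation as an integral over the moduli space of tori in the full theory.

## 8. Conclusions

At genus zero the analogy with Calabi–Yau models holds exactly. The Ramond ground states carry a flat symplectic connection, and the spin field sweeps out a Lagrangian cone. Its generating function is the finite volume version of Hitchin's functional, and it determines the Yukawa couplings, the metric and the curvature through (15)–(17). We have assumed the existence of the family of conformal field theories, and we have not computed $\mathcal F$ for a general target. The derivation of (11) uses only $(1,1)$ supersymmetry and the absence of currents, so it applies to $Spin(7)$ models as well.

At higher genus the analogy fails for the construction of [1]. The Neveu–Schwarz complex has too much cohomology, and the Ramond trace is not modular. These results do not exclude a different construction on an enlarged state space. Any such theory that reproduces the twisted three-point functions (7) must have the special geometry derived here as its genus zero part.

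## References

[1] J. de Boer, A. Naqvi and A. Shomer, *Towards a topological $G_2$ string*, hep-th/0502140.

[2] J. de Boer, A. Naqvi and A. Shomer, *The topological $G_2$ string*, Adv. Theor. Math. Phys. 12 (2008) 243, hep-th/0506211.

[3] S. Shatashvili and C. Vafa, *Superstrings and manifolds of exceptional holonomy*, hep-th/9407025.

[4] S. Cecotti and C. Vafa, *Topological anti-topological fusion*, Nucl. Phys. B367 (1991) 359.

[5] M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, *Kodaira–Spencer theory of gravity and exact results for quantum string amplitudes*, hep-th/9309140.

[6] A. Strominger, *Special geometry*, Commun. Math. Phys. 133 (1990) 163.

[7] N. Hitchin, *Stable forms and special metrics*, math/0107101.

[8] J.-H. Lee and N. C. Leung, math/0202045; S. Karigiannis and N. C. Leung, arXiv:0709.2987; S. Grigorian and S.-T. Yau, arXiv:0802.0723; T. Langlais, arXiv:2410.09987.

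[9] J. de Boer, P. de Medeiros, S. El-Showk and A. Sinkovics, *$G_2$ Hitchin functionals at one loop*, arXiv:0706.3119.

[10] A. Ashmore, A. Coimbra, C. Strickland-Constable, E. E. Svanes and D. Tennyson, *Topological $G_2$ and $Spin(7)$ strings at 1-loop from double complexes*, arXiv:2108.09310.

[11] D. Kutasov, Phys. Lett. B220 (1989) 153; K. Ranganathan, H. Sonoda and B. Zwiebach, hep-th/9304053.

[12] J. de Boer, J. Manschot, K. Papadodimas and E. Verlinde, *The chiral ring of $AdS_3/CFT_2$ and the attractor mechanism*, arXiv:0809.0507.

[13] M. Baggio, V. Niarchos and K. Papadodimas, *Aspects of Berry phase in QFT*, arXiv:1701.05587.

[14] E. Witten, *Supersymmetry and Morse theory*, J. Diff. Geom. 17 (1982) 661.

[15] F. Witt, *Generalised $G_2$-manifolds*, math/0411642.
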